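\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\F{\mathbb F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of the four-color bound for components with many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges must some monochromatic component have when the edges of $K_n$ are colored with four colors? Conlon, Luo, and Tyomkyn showed that $\frac{1}{12}\binom n2$ can always be guaranteed and that the constant improves for colorings which do not match a construction of Gy\'arf\'as. We give a short proof of both statements, with a larger constant in the second, using only convexity and K\H{o}nig's theorem.
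\end{abstract}

\maketitle

\section{Introduction}

If the edges of $K_n$ are colored with $r$ colors, how small can all of the monochromatic components be? When size is measured in vertices, Gy\'arf\'as~\cite{Gy} proved that some component has size at least $n/(r-1)$, a bound which also follows from F\"uredi's work on fractional matchings~\cite{Fu}. The corresponding problem for edges was posed by Conlon and Tyomkyn~\cite{CT}. Let $M(n,r)$ be the minimum, over all $r$-colorings of $K_n$, of the largest number of edges in a monochromatic component. They showed that $M(n,2)=(\frac29+o(1))n^2$. Luo~\cite{Luo} then proved that $M(n,3)\geq\frac16\binom n2$ and that $M(n,r)\geq\binom n2/(r^2-r+\frac54)$ in general. Analogues for random graphs and for graphs of high minimum degree were obtained by Fox and Luo~\cite{FL}.

Conlon, Luo, and Tyomkyn~\cite{CLT} conjectured that $M(n,r)\geq\frac{1}{r(r-1)}\binom n2$ for all $r\geq3$ and proved this for $r=4$, together with a stability statement. The constant comes from Gy\'arf\'as' construction, which for four colors is as follows. Assign one color to each of the four parallel classes of lines in the plane $\F_3^2$, give each pair of points the color of the line through them, and blow up the points. Accordingly, a $4$-coloring of $K_n$ \emph{matches Gy\'arf\'as' construction} if the vertices can be partitioned into nine non-empty sets $V_p$, $p\in\F_3^2$, so that the vertex sets of the components are the twelve unions $\bigcup_{p\in\ell}V_p$ along the lines $\ell$, with each color corresponding to a parallel class.

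The purpose of this note is to give a short proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For $n\geq2$, every $4$-coloring of the edges of $K_n$ has a monochromatic component with at least $\frac1{12}\binom n2$ edges. If the coloring does not match Gy\'arf\'as' construction, then it has one with more than $\frac{49}{576}\binom n2=\left(\frac1{12}+\frac1{576}\right)\binom n2$ edges.
\end{theorem}

This contains \cite[Theorem~2]{CLT}, where the second constant is $\frac{2}{14+\sqrt{96}}=0.0840\ldots$ rather than $\frac{49}{576}=0.0850\ldots$.

We keep the basic idea of~\cite{CLT}, which is that a small family of components covering every vertex several times forces some component to have many edges. The double cover by five components and the triple cover by eight that we use both occur there. The proof in~\cite{CLT} finds such covers by classifying the $2$-colorings of complete bipartite graphs and then carrying out three case analyses: for covers by three components of distinct colors, for disjoint components, and for pairs of vertices sharing exactly two components. We need none of these steps, nor any fractional covers. Instead, a sharper count, Proposition~\ref{prop:count}, and one short observation, Lemma~\ref{lem:three}, let us assume that no two components cover the vertex set. K\H{o}nig's theorem then supplies three vertices whose components serve as coordinates, and the plane $\F_3^2$ can be read off directly.

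\section{A counting framework}

Fix a coloring of the edges of $K_n$ in red, orange, yellow, and blue, and write $V$ for the vertex set. By a \emph{component} we always mean a monochromatic one. We allow components with a single vertex, so that each vertex lies in exactly four components. We write $|C|$ and $e(C)$ for the numbers of vertices and edges of a component $C$, and set operations on components refer to their vertex sets.

The following estimate replaces \cite[Proposition~3]{CLT}, which is too weak to handle case~(a). The gain comes from convexity, which was applied to component sizes in a similar spirit by Luo~\cite{Luo}.

\begin{prop}\label{prop:count}
Suppose that at least one of the following holds:
\begin{enumerate}[(a)]
\item some color has at most two components;
\item some set of at most five components covers every vertex at least twice;
\item some set of at most eight components covers every vertex at least three times.
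\end{enumerate}
Then some component has more than $\frac{49}{576}\binom n2$ edges.
\end{prop}

\begin{proof}
Define $x_C\geq0$ by $e(C)=(x_C/24)^2\binom n2$, so that $\sum_C x_C^2=576$, and suppose for a contradiction that $x_C\leq7$ for all $C$. Since $e(C)\leq\binom{|C|}{2}\leq(|C|/n)^2\binom n2$, we have $x_C\leq24|C|/n$. Thus, if a family $\mathcal F$ of components covers each vertex at most $m$ times, then $\sum_{C\in\mathcal F}x_C\leq24m$.

Moving two numbers apart while preserving their sum increases the sum of their squares. Hence, for numbers in $[0,7]$ with a given sum, the sum of squares is largest when all but at most one of them equal $0$ or $7$. It follows that
\[
\sum_{C\in\mathcal F}x_C^2\leq
\begin{cases}
3\cdot7^2+3^2=156&\text{if }m=1,\\
6\cdot7^2+6^2=330&\text{if }m=2.
\end{cases}
\]
In case~(a), apply this with $m=1$ to each of the other three colors. In cases~(b) and~(c), apply it to the components outside the given set, with $m=2$ and $m=1$, respectively. The resulting upper bounds for $\sum_Cx_C^2$ are
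\[
2\cdot49+3\cdot156=566,\qquad 5\cdot49+330=575,\qquad 8\cdot49+156=548.
\]
Each is less than $576$, a contradiction.
\end{proof}

\section{The structure for $r=4$}

Call three vertices \emph{separated} in a color if they lie in three different components of that color. Note that any other vertex then sends at most one edge of that color to them.

K\H{o}nig's theorem~\cite{Ko} states that in a bipartite graph a largest matching and a smallest vertex cover have the same size. We use it in the following standard form. The translation to components goes back to Gy\'arf\'as~\cite{Gy}, and applying it to two of the colors is a known way to start on small cases of Ryser's conjecture; see~\cite[Section~3]{DKMS}.

\begin{lemma}\label{lem:konig}
Every set $U\subseteq V$ either contains three vertices that are separated in both red and orange, or can be covered by at most two components, each red or orange.
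\end{lemma}

\begin{proof}
Form a bipartite graph on the red and orange components, joining two of them if they share a vertex of $U$. It has either a matching of size three or a vertex cover of size at most two.
\end{proof}

The proof of the next lemma includes the well-known fact that two components suffice to cover a $2$-colored complete bipartite graph (see, for example,~\cite{DKMS}).

\begin{lemma}\label{lem:three}
If \textup{(a)} and \textup{(b)} both fail, then the complement of any component meets at least three components of each of the other colors.
\end{lemma}

\begin{proof}
Otherwise, by symmetry, we may assume that $V=B\cup Y\cup Y'$, where $B$ is a blue component and $Y,Y'$ are yellow components. The sets $S=V\setminus B$ and $T=V\setminus(Y\cup Y')$ are disjoint, and they are non-empty because (a) fails. Since $T\subseteq B$ and $S\subseteq Y\cup Y'$, every edge between $S$ and $T$ is red or orange.

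Three vertices of $S\cup T$ that are separated in red and orange would therefore lie all in $S$ or all in $T$. This is impossible, as a vertex of the other set would send them two red edges or two orange edges. By Lemma~\ref{lem:konig}, at most two red or orange components cover $S\cup T$. Every vertex outside $S\cup T$ lies in both $B$ and $Y\cup Y'$, so adding $B$, $Y$, and $Y'$ gives at most five components covering every vertex at least twice. This contradicts the failure of~(b).
\end{proof}

With this in hand, we can construct the coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A coloring that matches Gy\'arf\'as' construction has twelve components, one of which has at least $\frac1{12}\binom n2$ edges. By Proposition~\ref{prop:count}, it is therefore enough to assume that (a), (b), and (c) all fail and to show that the coloring matches the construction.

By Lemma~\ref{lem:three} and the failure of (a), no two components cover $V$. Lemma~\ref{lem:konig} then gives vertices $v_0,v_1,v_2$ that are separated in red and orange. The three edges between them are yellow or blue, so we may assume that at least two are blue and hence that $v_0,v_1,v_2$ lie in one blue component $B$. A vertex outside $B$ sends them no blue edge, at most one red edge, and at most one orange edge, so it lies in the yellow component of some $v_i$. By Lemma~\ref{lem:three}, these three yellow components are distinct, so $v_0,v_1,v_2$ are also separated in yellow.

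For $i\in\F_3$, let $R_i$, $O_i$, and $Y_i$ be the red, orange, and yellow components of $v_i$. For $a,d\in\F_3$, set
\[
V_{a,d}=R_a\cap O_{a+d}\cap Y_{a+2d}
\qquad\text{and}\qquad
L_d=V_{0,d}\cup V_{1,d}\cup V_{2,d}.
\]
The nine sets $V_{a,d}$ are disjoint. The components $R_i$, $O_i$, and $Y_i$ correspond to the lines $a=i$, $a+d=i$, and $a+2d=i$ of $\F_3^2$, in the sense that each contains $V_p$ if $p$ is on its line and is disjoint from $V_p$ otherwise.

Call $d$ \emph{full} if $V_{0,d}$, $V_{1,d}$, and $V_{2,d}$ are all non-empty. We claim that for each full $d$ there is a blue component $B_d$ with
\begin{equation}\label{eq:full}
V\setminus B_d\subseteq L_{d+1}\cup L_{d+2}
\qquad\text{and, consequently,}\qquad
L_d\subseteq B_d.
\end{equation}
Indeed, pick $u_a\in V_{a,d}$ for each $a$. These three vertices are separated in red, orange, and yellow, so they form a blue triangle. Let $B_d$ be its blue component. A vertex $w\notin B_d$ must send one red, one orange, and one yellow edge to this triangle. Every ordering of $\F_3$ is an arithmetic progression, so these edges go to $u_a$, $u_{a+t}$, and $u_{a+2t}$, respectively, for some $a$ and some $t\neq0$. Then $w\in R_a\cap O_{a+t+d}\cap Y_{a+2t+2d}=V_{a,d+t}$, which proves~\eqref{eq:full}.

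Since $v_a\in V_{a,0}$, the value $0$ is full and $B_0=B$, so $V\setminus B\subseteq L_1\cup L_2$. Suppose that $V_{a,1}$ and $V_{a',2}$ are both contained in $B$ for some $a$ and $a'$. The third point on the line through $(a,1)$ and $(a',2)$ has second coordinate $0$, so the component corresponding to this line misses $V\setminus B$. Then $V\setminus B$ meets at most two components of that color, contrary to Lemma~\ref{lem:three}. Hence there is some $\delta\in\{1,2\}$ such that each of $V_{0,\delta}$, $V_{1,\delta}$, and $V_{2,\delta}$ has a vertex outside $B$. This $\delta$ is full and $B_\delta\neq B_0$.

Every vertex lies outside $B_0$ or outside $B_\delta$, so \eqref{eq:full} shows that the nine sets $V_p$ partition $V$. In particular, the red, orange, and yellow components are exactly the unions of the $V_p$ along the corresponding lines.

If some $V_p$ is empty, then the eight lines avoiding $p$ consist of $d=0$, $d=\delta$, and six lines corresponding to red, orange, or yellow components. Every point other than $p$ lies on three of these eight lines. Thus $B_0$, $B_\delta$, and those six components cover every vertex at least three times, contradicting the failure of~(c).

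So all nine sets are non-empty and, by~\eqref{eq:full}, each of $L_0$, $L_1$, and $L_2$ lies within a blue component. Since there are at least three blue components, they are exactly $L_0$, $L_1$, and $L_2$. The coloring therefore matches Gy\'arf\'as' construction.
\end{proof}

We have not tried to optimize the gap $\frac1{576}$, but it cannot be raised beyond $\frac1{96}$. To see this, delete a point $p$ from $\F_3^2$, blow up each other point $q$ to $m$ vertices, and give the edges inside that part the color of the line $pq$. This coloring of $K_{8m}$ does not match Gy\'arf\'as' construction, since it has disjoint components of different colors. Its largest components have $3m^2=\left(\frac1{12}+\frac1{96}+o(1)\right)\binom{8m}{2}$ edges.

\end{document}
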